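# Universal Computation and Exact Memory Depth in Biomimetic Scale Metabeams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Physical reservoir computing (PRC) asks a fixed physical system to supply memory and nonlinearity, so that only a linear readout is trained. Simulations have shown that a beam covered with overlapping scales does this better than a plain beam, with errors of several percent remaining. Here we determine what the reduced-order model of this metabeam can compute. With $n$ vibration modes, one actuator, one displacement sensor and a suitable periodic drive, it approximates any $R$ continuous functions of the last $2n+1$ inputs to any accuracy. It needs $R+2$ samples per input and has the echo state property. No reservoir with $2n$ continuous state variables can recall one more input in the worst case. The metabeam also attains the Kolmogorov width of every compact class of such tasks, up to three samples. At small damping, the readout gain for Lipschitz tasks is polynomial in the inverse error. For the three-tone NARMA-2, NARMA-5 and NARMA-10 benchmarks, four modes make the error arbitrarily small. All results are analytical.

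## 1. INTRODUCTION

A physical reservoir turns an input stream into a transient response, and a linear combination of samples of that response estimates a target [1]. A useful reservoir must distinguish input histories, mix them nonlinearly, and forget its initial condition. The last requirement is the echo state property (ESP) [2]. How much of this a given structure can deliver is usually judged from benchmarks.

Mechanical contact is an attractive source of nonlinearity because geometry controls it. He et al. built a metamaterial whose closing gaps imitate leaky rectifiers [3]. Bateniparvar and Ghosh [4] studied a scale-covered metabeam through the one-mode model of Ref. [5]. With 200 samples per input, their best normalized root-mean-square errors (NRMSEs) were 1.7% and 3.9% for two static functions. They were 4.0%, 2.7% and 7.7% for NARMA-2, NARMA-5 and NARMA-10 under a three-tone input. It remained open whether these errors are intrinsic, and what happens for arbitrary inputs.

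Existing universality theorems do not answer these questions. They place the nonlinearity in the readout [6,7], enlarge the reservoir as the tolerance shrinks [8], or train internal weights [9,10]. The closest result for one physical device is due to Ehlers et al. [11]. It treats an atom before a mirror in a linear limit, reads out powers of the measured signal, and uses one mode per remembered input.

Here the structure supplies all the nonlinearity, and it stays fixed as the accuracy increases. The only change from the protocol of Ref. [4] is that the cosine carrier becomes a designed periodic waveform. Scale contact then plays two roles. Brief engagements stiffen the beam and rotate its stored information. Holding the beam at the engagement threshold applies a rectifier to the rotated information.

Several ingredients are borrowed:

- Periodic input masks and time multiplexing come from Refs. [12,13], and the unfolding of a network in time from Ref. [14].
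- Fractional-power responses near grazing contact go back to Nordmark [15].
- The control argument adapts Lie-group controllability [16] and the recurrence argument of Genoni et al. [17].
- The memory is a cycle reservoir [18].
- The lower bounds use the Borsuk–Ulam theorem, as in the theory of nonlinear widths [19].

The new contribution is a construction showing that one fixed contact structure attains these lower bounds.

## 2. METHODS AND MODELS

### 2.1 Physical Reservoir System

#### 2.1.1 Reduced-Order Metabeam Dynamics

Consider the simply supported beam of Ref. [5], with coordinate $\xi\in[-\pi/2,\pi/2]$ and a force applied at midspan. We retain the first $n$ symmetric modes, $k=1,3,\dots,2n-1$. The deflection and curvature are

$$y=\sum_k q_k\cos k\xi,\qquad \kappa=\sum_k k^2q_k\cos k\xi .$$

Galerkin projection gives

$$\ddot q_k+\delta\dot q_k+k^4q_k+F_k(q)=\gamma(\tau),\qquad F_k=\frac{2k^2}{\pi}\int_{-\pi/2}^{\pi/2}M(\kappa)\cos k\xi\,d\xi . \tag{1}$$

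Here $0<\delta\le1$ is the damping and $M$ is the contact moment. For $n=1$, Eq. (1) is the spring–mass–damper equation of Ref. [4].

We assume only that contact starts at a definite curvature $\kappa_e>0$ with nonzero stiffness:

$$M=0\ \text{ on }[-\kappa_e,\kappa_e],\qquad M(\kappa_e+s)=sM_1(s)\ \text{ for small }s\ge0, \tag{2}$$

where $M_1$ is $C^2$ and $M_1(0)>0$. The tangent law of Ref. [5], before its Heaviside factor is smoothed for numerical use, satisfies Eq. (2) for any positive scale stiffness. Below, $C$ denotes positive constants that depend only on $n$ and $M$.

Put $\omega_k=(k^4-\delta^2/4)^{1/2}$, and use the state $x\in\mathbb R^{2n}$ with components $\omega_k^{1/2}q_k$ and $\omega_k^{-1/2}(\dot q_k+\delta q_k/2)$. Then Eq. (1) becomes

$$\dot x=-\tfrac\delta2x+J\big(Ax+\nabla V(x)\big)+\gamma b,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}. \tag{3}$$

Here $A=\mathrm{diag}(\omega,\omega)$, $b=(0,\omega_k^{-1/2})$, and $V$ is the contact energy, with $\partial V/\partial q_k=F_k$. The midspan curvature is $h=c\cdot x$, where $c=(k^2\omega_k^{-1/2},0)$. The midspan deflection is $y_{mid}=c_y\cdot x$, where $c_y=(\omega_k^{-1/2},0)$.

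Without contact, free motion is given by $e^{-\delta\tau/2}G(\tau)$, where $G(\tau)=e^{\tau JA}$. This matrix lies in the group $U(n)$ of orthogonal symplectic matrices. That group is compact and acts transitively on the unit sphere of $\mathbb R^{2n}$.

#### 2.1.2 Input Encoding and Sampling

Each input $u_i\in[-1,1]$ occupies an interval of length $T$. In local time $\tau\in[0,T)$, the force is

$$\gamma(\tau)=\gamma_0(\tau)+u_i\gamma_1(\tau). \tag{4}$$

A *protocol* consists of $T$, two bounded piecewise continuous waveforms $\gamma_0,\gamma_1$, and finitely many sampling instants. In Ref. [4], both waveforms are multiples of one cosine.

The state is never reset. Its value at the start of interval $i$ is $x_i$, and the samples of $y_{mid}$ in that interval form the vector $\mathbf S_i$.

### 2.2 Learning Problem and Readout

The prediction is $\hat Y_i=W\mathbf S_i$. The *gain* $\|W\|$ is the largest absolute row sum of $W$. A sensor error of size $s$ therefore changes each output by at most $s\|W\|$.

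A *task* is a function $Y_i=Y(u_i,u_{i-1},\dots)$ that is continuous in the product topology, which is the usual fading-memory condition. It has *depth* $m$ if it depends only on $u_i,\dots,u_{i-m+1}$. Accuracy is measured by the worst-case error after washout,

$$\mathcal E=\limsup_{i\to\infty}\ \sup_u|Y_i-\hat Y_i| .$$

Dividing $\mathcal E$ by the target range bounds the asymptotic NRMSE.

### 2.3 Computational Tasks

Besides general tasks, we consider the NARMA recursions of Ref. [4], with $I_i=0.2u_i$:

$$Y_i=\begin{cases}0.4Y_{i-1}+0.4Y_{i-1}Y_{i-2}+0.6I_i^3+0.1,&N=2,\\[2pt] 0.3Y_{i-1}+0.05Y_{i-1}\sum_{p=1}^{N}Y_{i-p}+1.5I_{i-N}I_{i-1}+0.1,&N=5,10.\end{cases} \tag{5}$$

The *three-tone input* of Ref. [4] is a product of three sinusoids of amplitude $0.2$. We take it to be sampled at equally spaced times.

## 3. RESULTS AND DISCUSSION

### 3.1 Computational Capability of the Metabeam

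**Theorem 1.** *Fix $n$, $\delta$ and a contact law satisfying Eq. (2). Let $f_1,\dots,f_R$ be tasks of depth $2n+1$, and let $0<\varepsilon\le1/2$. There is a protocol with $R+2$ samples and $|\gamma|\le C$, together with a linear readout, for which the following hold.*

*(a) A ball $\mathcal B$ about the rest state, of radius depending only on $n$ and $M$, is mapped into itself by $x_i\mapsto x_{i+1}$ for every input value. This map has Lipschitz constant at most $1/2$, so the ESP holds on $\mathcal B$.*

*(b) From every initial state in $\mathcal B$, the $j$-th output computes $f_j$ with $\mathcal E\le\varepsilon$.*

*(c) If the $f_j$ are 1-Lipschitz and bounded by 1, then*

$$\|W\|\le\Lambda e^{\delta\Lambda},\qquad T\le\Lambda/\delta,\qquad\text{where }\Lambda=(R/\varepsilon)^C .$$

Parts (a) and (b) hold at the damping $\delta=0.1$ of Ref. [4]. At $\delta=1/\Lambda$, part (c) makes the gain, the interval length and the required sensor precision polynomial in $R/\varepsilon$.

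The protocol depends on the $f_j$. If these form a general dictionary, such as all monomials up to some degree, one protocol serves every task near their span and only $W$ is trained.

Contact is essential here. With $M=0$ the output is affine in the inputs, so the task $u_i^2$ has $\mathcal E\ge1/2$.

Sections 3.2–3.4 prove Theorem 1. Section 3.5 shows that it is sharp.

### 3.2 Contact Onset and Pulse Regimes

Let $K=\sum_kk^2$, $\mathbf 1=(1,\dots,1)$ and $q^\circ=\kappa_e\mathbf 1/K$. Write $\Delta=c\cdot x-\kappa_e$ and $t_+=\max(t,0)$.

**Lemma 1.** *When $q$ lies in a sufficiently thin tube around the segment $[0,q^\circ]$,*

$$\nabla V(x)=\Delta_+^{3/2}E(x),$$

*where $E$ has bounded $C^2$ norm. On $\Delta=0$ we have $E(x)=B(x)c$, with $1/C\le B\le C$.*

*Proof.* At $q^\circ$, the curvature has modulus below $\kappa_e$ for $\xi\ne0$, and a nondegenerate maximum $\kappa_e$ at $\xi=0$. In a thin tube, contact therefore occurs only for $q$ near $q^\circ$ and $\xi$ near 0.

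There we can write $\kappa=h-\zeta^2$, where

$$\zeta=\xi\Big(\tfrac12\sum_kk^4q_k+O(\xi^2)\Big)^{1/2}$$

is analytic and odd in $\xi$. Hence $\cos(k\xi)\,d\xi/d\zeta=\Theta_k(\zeta^2,q)$ with $\Theta_k$ analytic. For $\Delta>0$, the substitution $\zeta=\Delta^{1/2}t$ gives

$$F_k=\frac{2k^2}{\pi}\Delta^{3/2}\int_{-1}^1(1-t^2)\,M_1\big(\Delta(1-t^2)\big)\,\Theta_k(\Delta t^2,q)\,dt .$$

The integral is $C^2$ in $q$, after $M_1$ is extended to negative arguments. At $\Delta=0$ it is positive and independent of $k$. ∎

Define the remainder

$$\mathcal R(\bar x,v)=\nabla V(\bar x+v)-\nabla V(\bar x)-\nabla^2V(\bar x)v .$$

Let $\bar x$ lie in the inner half of the tube, let $\bar\Delta=c\cdot\bar x-\kappa_e$, and let $v$ be small. Lemma 1 gives

$$|\mathcal R|\le C|v|^{3/2},\qquad|\partial_v\mathcal R|\le C|v|^{1/2}, \tag{6}$$

$$|\mathcal R|\le C|\bar\Delta|^{-1/2}|v|^2\qquad\text{if }|\bar\Delta|\ge2|c||v|, \tag{7}$$

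$$\mathcal R=B(\bar x)(c\cdot v)_+^{3/2}\,c+O(|v|^{5/2})\qquad\text{if }\bar\Delta=0. \tag{8}$$

We now construct two families of motions that start and end at rest. Each prescribes the midspan curvature $h$ for a time $2\theta$.

- A **kick pulse** has $h=(1+\lambda)\kappa_e\sin^2(\pi\tau/\theta)$ on $[0,\theta]$, with small $\lambda\ge0$.
- A **dwell pulse** has $\lambda=0$, with a plateau $h=\kappa_e$ of length $\eta\in[0,\theta]$ inserted at $\tau=\theta/2$.

In both cases $h=0$ for the rest of $[0,2\theta]$. With $\phi_k=k^4q_k+F_k(q)$, the required force is

$$\gamma=\Big(\ddot h+\delta\dot h+\sum_kk^2\phi_k\Big)\Big/K .$$

The deviation $\tilde q=q-h\mathbf 1/K$ then satisfies

$$\ddot{\tilde q}+\delta\dot{\tilde q}=\frac{\mathbf 1}{K}\sum_kk^2\phi_k-\phi .$$

Solving this equation once defines $\gamma$ as a function of time, so no feedback is used. Its right side is bounded in the tube and contains no derivative of $h$. Hence $\tilde q=O(\theta^2)$ and $\dot{\tilde q}=O(\theta)$.

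The plain beam is controllable, because its frequencies are distinct and every mode is loaded. Its minimum-energy control returns the residual state to rest in unit time, along a path of size $O(\theta)$.

Fix $\theta$ and the range of $\lambda$ small enough that all these motions stay in the inner half of the tube. Every pulse then lasts $T_p=2\theta+1$, has $|\gamma|\le C$, and varies continuously with $\lambda$, $\eta$ and $\delta\in[0,1]$. The explicit form of $h$ shows that, apart from the plateau,

$$\text{each pulse spends time at most }Cs^{1/2}\text{ in }\{|\Delta|\le s\}. \tag{9}$$

The *base pulse*, with $\lambda=\eta=0$, never generates a contact force. It is therefore also a motion of the plain beam. Call its force $\gamma^0$, and let $B_0$ be the value of $B$ at its peak.

### 3.3 Rotation of Stored Information by Contact

Along a reference motion $\bar x$, the linearization of Eq. (3) has the propagator

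$$\Phi(\tau,s)=e^{-\delta(\tau-s)/2}\Psi(\tau)\Psi(s)^{-1},\qquad\dot\Psi=J\big(A+\nabla^2V(\bar x)\big)\Psi,\quad\Psi(0)=I .$$

The matrix $\Psi$ belongs to the symplectic group $Sp(2n,\mathbb R)$, so $\Psi^{-1}J=J\Psi^T$. During waits at rest and during dwell pulses, $\nabla^2V(\bar x)=0$ and $\Psi$ evolves by $G$.

A *loop* is a finite sequence of waits and kick pulses. Its *matrix* is the final value of $\Psi$.

**Lemma 2.** *There is a duration $T_g\le C$ such that every $g\in U(n)$ is the matrix of a loop lasting exactly $T_g$.*

We call these loops *gates*.

*Proof.* **Density.** Let $\mathcal S$ be the closure of the semigroup of loop matrices. A one-parameter group that preserves a positive definite form returns arbitrarily near $I$ at arbitrarily large times. Thus, if $\mathcal S$ contains its forward half, it contains all of it. In particular, $G(\tau)\in\mathcal S$ for all real $\tau$.

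A kick pulse is in contact for a time $O(\lambda^{1/2})$ around $\theta/2$, and

$$\int\Delta_+^{1/2}\,d\tau=\tfrac12\theta\kappa_e^{1/2}\lambda+o(\lambda).$$

By Lemma 1, its matrix is

$$G(T_p-\theta/2)\big(I+\nu\lambda Jcc^T+o(\lambda)\big)G(\theta/2),\qquad\nu=\tfrac34B_0\theta\kappa_e^{1/2}>0. \tag{10}$$

Removing the factors $G$ and taking high powers shows that $e^{tJcc^T}\in\mathcal S$ for $t\ge0$. The Lie product formula gives $e^{tJ(A+cc^T)}\in\mathcal S$ for $t\ge0$. Since $A+cc^T$ is positive definite, this also holds for $t<0$. A second use of the product formula gives $e^{tJcc^T}\in\mathcal S$ for all $t$.

The closed group $\mathcal S\cap\mathcal S^{-1}$ therefore has a Lie algebra containing $Jc_tc_t^T$ for every $c_t=G(t)c$. Moreover,

$$[Jc_sc_s^T,\,Jc_tc_t^T]=(c_s^TJc_t)\,J(c_sc_t^T+c_tc_s^T),\qquad c_s^TJc_t=-\sum_k\frac{k^4}{\omega_k}\sin\omega_k(t-s).$$

The scalar factor vanishes only for isolated values of $t-s$. By continuity, the algebra contains $J(c_sc_t^T+c_tc_s^T)$ for all $s$ and $t$.

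The vectors $c_t$ span $\mathbb R^{2n}$, because the frequencies are distinct and $c$ involves every mode. The algebra thus contains $J$ times every symmetric matrix. Since the symplectic group is connected, $\mathcal S=Sp(2n,\mathbb R)$.

**Exactness.** Put $n_*=n(2n+1)$. Matrices of the form $zz^T$ span the symmetric matrices. By density, some loop contains $n_*$ marked base pulses, with peaks at times $\tau_l$, such that the vectors $\hat c_l=\Psi(\tau_l)^Tc$ give a basis $\hat c_l\hat c_l^T$ of the symmetric matrices.

Raise the marked pulses to heights $\boldsymbol\lambda=(\lambda_l)$, which leaves the duration unchanged. By Eq. (10), the loop matrix satisfies

$$\Psi_0^{-1}\Psi_{\boldsymbol\lambda}=I+\nu\sum_l\lambda_lJ\hat c_l\hat c_l^T+o(|\boldsymbol\lambda|).$$

Let $\varphi(\boldsymbol\lambda)$ be the coordinates of its logarithm in the basis $\nu J\hat c_l\hat c_l^T$. The map $\varphi$ is continuous. For small $t$, it satisfies $|\varphi(\boldsymbol\lambda)-\boldsymbol\lambda|_\infty\le t/8$ on the cube $[t/2,3t/2]^{n_*}$.

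If $z$ is within $t/4$ of the centre of this cube, then $\boldsymbol\lambda\mapsto z+\boldsymbol\lambda-\varphi(\boldsymbol\lambda)$ maps the cube into itself. Brouwer's theorem gives a solution of $\varphi(\boldsymbol\lambda)=z$. Hence an open set $\mathcal U$ of matrices is reached by loops of one common duration.

By density, we can append a fixed loop whose matrix lies in $\mathcal U^{-1}$. This gives an open neighbourhood $\mathcal U_0$ of $I$, again reached in one common duration. The powers of $\mathcal U_0$ increase and exhaust the connected group, so one of them contains the compact set $U(n)$.

**Uniformity.** The argument also applies at $\delta=0$. Keep its waits and pulse heights fixed, and change $\delta$ slightly. Measured in the original coordinates, the bound $t/8$ worsens at most to $t/4$, which still suffices for Brouwer's theorem. The same $\mathcal U_0$ and duration therefore work for nearby $\delta$. Compactness of $[0,1]$ gives $T_g\le C$. ∎

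### 3.4 Nonlinear Function Approximation

Write $\mathbf u=(u_i,\dots,u_{i-2n})$. For $w=(w_0,\dots,w_{2n})$, let $w'=(w_1,\dots,w_{2n})$. The next lemma is a quantitative form of standard ridge approximation [20].

**Lemma 3.** *There are functions $\sigma_\ell(\mathbf u)=(w_\ell\cdot\mathbf u+\beta_\ell)_+^{3/2}$, $1\le\ell\le L$, with $w_\ell'\ne0$, and coefficients $\mu_{j\ell}$, such that*

$$\Big|f_j-\sum_\ell\mu_{j\ell}\sigma_\ell\Big|\le\varepsilon/2\qquad\text{for all }j .$$

*Under the hypothesis of Theorem 1(c), the quantities $L$, $|w_\ell|$, $1/|w'_\ell|$, $|\beta_\ell|$ and $|\mu_{j\ell}|$ are at most $(R/\varepsilon)^C$.*

*Proof.* Lipschitz functions are dense, so by rescaling it suffices to treat the quantitative case. Extend $f_j$ periodically by reflection. Jackson's theorem approximates it within $\varepsilon/8$ by a trigonometric polynomial of degree $O(1/\varepsilon)$ with bounded coefficients. Perturb each frequency vector by a high power of $\varepsilon$, so that $|w'|\ge\varepsilon^C$, at a total cost of $\varepsilon/8$.

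On the input cube, each term equals $\chi(w\cdot\mathbf u)$ for some $\chi\in C^3$ with $|\chi'''|\le C$, supported in an interval of length $O(1/\varepsilon)$. Composing fractional integrals of orders $5/2$ and $1/2$ gives

$$\chi(t)=\int(t-\beta)_+^{3/2}\psi(\beta)\,d\beta,\qquad\psi(\beta)=\frac{1}{\Gamma(\frac52)\Gamma(\frac12)}\int_{-\infty}^\beta\frac{\chi'''(s)}{\sqrt{\beta-s}}\,ds .$$

Here $|\psi|\le C\varepsilon^{-1/2}$, and only an interval of length $O(1/\varepsilon)$ contributes. Divide that interval into cells whose length is a high power of $\varepsilon$, and freeze $\beta$ in the factor $(t-\beta)_+^{3/2}$ on each cell. Summed over all terms, the error is at most $\varepsilon/4$. Finally, pool the resulting functions for all $j$. ∎

**Proof of Theorem 1.** Let $H\ge2$ bound $R$, $1/\varepsilon$ and all the quantities listed in Lemma 3.

**Step 1: timing.** The reference motion $\bar x$ consists of the following parts, in order:

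1. a quiet period at rest, of length $T_q$;
2. a gate, followed by a sample at $t_0$;
3. blocks $j=0,\dots,R$, each containing $L$ pairs of a gate and a dwell pulse, then a gate, then a sample at $t_{j+1}$;
4. a gate, followed by a writing period at rest, of unit length.

The plateau of pulse $\ell$ in block $j$ starts at $s_{j\ell}$ and has length $\eta_{j\ell}$.

By Lemma 2, parts 2–4 last a time $T_a\le CH^2$. This time does not depend on which gates or plateau lengths are used, so both can be chosen after the timing is fixed.

Put $Q=He^{\delta T_a}$. Define $T_q$ by $e^{-\delta T_q/2}=Q^{-C_1}$, where $C_1\ge1$ is a large constant fixed below. With $T=T_q+T_a$ and $r=e^{-\delta T/2}$,

$$Q^{-C_1-1}\le r\le Q^{-C_1}.$$

We write $O^*(z)$ for a quantity bounded by $Q^Cz$, where this exponent may depend on $C_1$. Constants in $O(\cdot)$ do not depend on $C_1$.

**Step 2: gates.** Let $Z\in U(n)$ rotate the $p$-th modal plane through the angle $(2p-1)\pi/(2n)$, and put $x_w=(\mathbf 1,0)$. Then $Z^{2n}=-I$. The vectors $x_w,Zx_w,\dots,Z^{2n-1}x_w$ are orthogonal with squared length $n$, because

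$$\sum_{p=1}^n\cos\frac{l(2p-1)\pi}{2n}=0\qquad(0<l<2n).$$

Define

$$z_\ell=\frac1n\sum_{p=1}^{2n}w_{\ell p}\,r^{1-p}Z^{p-1}x_w,\qquad\text{so that}\quad z_\ell\cdot(rZ)^{p-1}x_w=w_{\ell p}\quad(1\le p\le2n). \tag{11}$$

Choose $g_\ell\in U(n)$ with $g_\ell^Tc=|c|z_\ell/|z_\ell|$. Also choose $g_*\in U(n)$ with

$$|g_*^Tc_y\cdot Jz_\ell|\ge|z_\ell|/(CL)\qquad\text{for all }\ell .$$

This is possible because $L$ sufficiently thin slabs, of width proportional to $1/L$, cannot cover the sphere. Let $\varsigma_\ell$ be the sign of $g_*^Tc_y\cdot Jz_\ell$.

Between gates, $\Psi$ evolves within $U(n)$. Lemma 2 therefore lets us select the gates so that

$$\Psi(s_{j\ell})=g_\ell,\qquad\Psi(t_j)=g_*,\qquad\Psi(T)=Z .$$

Within a gate, $\Psi$ and $\Psi^{-1}$ are bounded by $C$. Consequently $\|\Phi(\tau,s)\|\le Ce^{-\delta(\tau-s)/2}$ throughout the interval.

**Step 3: input.** Let $a>0$ be small, and put $\alpha_{j\ell}=e^{-\delta s_{j\ell}/2}|c|/|z_\ell|$. Both $\alpha_{j\ell}$ and its reciprocal are $O^*(1)$. During dwell pulse $(j,\ell)$, add to the reference force the term

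$$a\,\alpha_{j\ell}(w_{\ell0}u_i+\beta_\ell)\,\gamma^0/\kappa_e .$$

During the writing period, add $au_i$ times a bounded force that steers the plain beam from rest to $x_w$. The total force has the form of Eq. (4).

Let $av_f$ be the linearized response to these additions. In each dwell pulse it is a multiple of the base pulse, and it vanishes at the sampling instants. In addition,

$$c\cdot v_f(s_{j\ell})=\alpha_{j\ell}(w_{\ell0}u_i+\beta_\ell),\qquad v_f(T)=u_ix_w .$$

The exact deviation $v=x-\bar x$ satisfies

$$v(\tau)=v_1(\tau)+\int_0^\tau\Phi(\tau,s)J\mathcal R(\bar x(s),v(s))\,ds,\qquad v_1=\Phi(\tau,0)x_i+av_f . \tag{12}$$

**Step 4: echo state property.** Take $\mathcal B$ to be a contact-free ball inside the tube. If $x_i\in\mathcal B$, then $\mathcal R=0$ during the quiet period. Afterwards,

$$|v_1|\le\bar v:=CQ^{-C_1}+O^*(a).$$

For large $C_1$ and small $a$, the product $T_a\bar v^{1/2}$ is as small as we need. By Eq. (6), the right side of Eq. (12) is then a contraction with constant $1/2$ on functions bounded by $2\bar v$ on $[T_q,T]$.

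It follows that $|v|\le2\bar v$. Two solutions with the same input differ on $[T_q,T]$ by at most $CQ^{-C_1}|x_i-x_i'|$. This proves (a).

**Step 5: memory.** The same estimate shows that an interval starting at rest ends at a state of size $O^*(a)$. By (a), for all large $i$ and uniformly in the inputs, $x_i=O^*(a)$. Hence $v=O^*(a)$ and $v-v_1=O^*(a^{3/2})$. In particular,

$$x_{i+1}=rZx_i+au_ix_w+O^*(a^{3/2}).$$

Iterate this relation, using $r\le1/2$, Eq. (11) and $(rZ)^{2n}=-r^{2n}I$. For large $i$,

$$z_\ell\cdot x_i=a\Big[\sum_{p=1}^{2n}w_{\ell p}u_{i-p}+O(Hr^{2n})+O^*(a^{1/2})\Big].$$

Suppose that every plateau length is $O^*(\eta)$, for a small parameter $\eta$. Since $\dot v_1=O^*(a)$, throughout plateau $(j,\ell)$ we have

$$c\cdot v=a\,\alpha_{j\ell}\big[w_\ell\cdot\mathbf u+\beta_\ell+O(Hr^{2n})+O^*(\eta+a^{1/2})\big]. \tag{13}$$

**Step 6: readout.** Form the differences

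$$D_j=e^{\delta t_{j+1}/2}y_{mid}(t_{j+1})-e^{\delta t_j/2}y_{mid}(t_j).$$

At each sampling instant, $\bar x=v_f=0$ and $\Psi=g_*$. The linear term of Eq. (12) therefore cancels exactly, as does all contact before $t_j$. What remains is

$$D_j=\int_{t_j}^{t_{j+1}}e^{\delta s/2}\;g_*^Tc_y\cdot J\Psi(s)^T\mathcal R(\bar x(s),v(s))\,ds . \tag{14}$$

Outside the plateaus, split the integral according to whether $|\bar\Delta|\le a^{1/2}$. Where this holds, Eqs. (6) and (9) bound the contribution by $O^*(a^{3/2}a^{1/4})$. Elsewhere, Eq. (7) bounds it by $O^*(a^{-1/4}a^2)$. Both bounds are $O^*(a^{7/4})$.

By Eqs. (8) and (13), plateau $(j,\ell)$ contributes

$$a^{3/2}\eta_{j\ell}\Big[\Gamma_{j\ell}\big(\sigma_\ell(\mathbf u)+O(H^2r^{2n})\big)+O^*(\eta+a^{1/2})\Big],$$

where

$$\Gamma_{j\ell}=e^{\delta s_{j\ell}/2}B_0\,\alpha_{j\ell}^{3/2}\,|c|\,\frac{g_*^Tc_y\cdot Jz_\ell}{|z_\ell|}.$$

The number $\Gamma_{j\ell}$ has sign $\varsigma_\ell$, and both it and its reciprocal are $O^*(1)$.

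Plateau lengths cannot be negative, so block 0 serves as a common offset. Put $\mu_{0\ell}=0$ and choose

$$\eta_{j\ell}=\eta\,\frac{\varsigma_\ell H+\mu_{j\ell}}{\Gamma_{j\ell}}\ge0 .$$

These lengths are $O^*(\eta)$, as assumed. Summing over the plateaus gives

$$\frac{D_j-D_0}{\eta a^{3/2}}=\sum_\ell\mu_{j\ell}\sigma_\ell(\mathbf u)+O(H^4r^{2n})+O^*\big(\eta+a^{1/2}+a^{1/4}/\eta\big). \tag{15}$$

First fix $C_1$ large enough for Step 4 and for the first error term to be at most $\varepsilon/4$. Then take $\eta=Q^{-C_2}$ and $a=\eta^8$. A large constant $C_2$ makes the last error term at most $\varepsilon/4$, meets every smallness condition above, and bounds the added force by 1.

The left side of Eq. (15) is a linear readout of $R+2$ samples. Together with Lemma 3, this proves (b).

Its gain is at most $4/(r\eta a^{3/2})\le Q^C$, and $T\le C(H^2+\delta^{-1}\log H)$. Under the hypothesis of (c), we may take $H\le(R/\varepsilon)^C$. This proves (c). ∎

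### 3.5 Memory Depth and Optimality

The converse applies to any physical system, with any number of samples and any readout.

**Theorem 2.** *Suppose a reservoir has state $x_i\in\mathbb R^{2n}$, the next state depends continuously on $(x_i,u_i)$, and the output is any function of $(x_i,u_i)$. For the delay task $Y_i=u_{i-2n-1}$, its error satisfies $\mathcal E\ge1$.*

This is the error of always predicting zero.

*Proof.* Choose a late time $i$ and set all inputs before $u_{i-2n-1}$ to zero. Let $(u_{i-2n-1},\dots,u_{i-1})$ range over the boundary of $[-1,1]^{2n+1}$, which is a $2n$-sphere. The state $x_i$ is a continuous map from this sphere to $\mathbb R^{2n}$. By the Borsuk–Ulam theorem, two opposite input blocks produce the same state.

Some entry equals $1$ in one block and $-1$ in the other. Continue both histories with zeros until that entry has lag $2n+1$. The outputs then agree, while the targets differ by 2. ∎

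For a compact class $\mathcal K$ of tasks of depth $m$, the Kolmogorov width $d_R(\mathcal K)$ is the least worst-case uniform error of approximation from an $R$-dimensional linear space. Let $\mathcal E_R(\mathcal K)$ be the infimum of the worst error over $\mathcal K$ when one protocol with $R$ samples serves the whole class and only the readout varies.

**Corollary 3.**

*(a) The $n$-mode metabeam approximates every task of depth $m$ arbitrarily well if and only if $m\le2n+1$.*

*(b) If $m\le2n+1$ and $R\ge3$, then*

$$d_{R+1}(\mathcal K)\le\mathcal E_R(\mathcal K)\le d_{R-2}(\mathcal K).$$

*The lower bound holds for every reservoir, of any dimension, with $R$ continuous features and an affine readout.*

*(c) Let $\rho_p$ decrease to 0. Consider all tasks with $Y(0)=0$ and*

$$|Y(u)-Y(u')|\le\sup_{p\ge0}\rho_p|u_{i-p}-u'_{i-p}| .$$

*The infimum of the worst error on this class, over all reservoirs in Theorem 2, is exactly $\rho_{2n+1}$. The metabeam approaches this value with one protocol for the whole class.*

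*Proof.* Part (a) combines Theorems 1 and 2.

For the upper bound in (b), apply Theorem 1 to a basis of a nearly optimal space of dimension $R-2$. By compactness, the coefficients needed to approximate $\mathcal K$ are bounded, so we may let $\varepsilon\to0$.

For the lower bound, take a finite net of $\mathcal K$ and a time beyond the washout of each of its members. Set all but the last $m$ inputs to zero. The features and the constant then span a space of dimension at most $R+1$ in which the approximations lie. Refining the net gives the claim.

For (c), define for any task

$$\mathrm{osc}_m(Y)=\tfrac12\sup\{|Y(u)-Y(u')|:\ u,u'\text{ agree in the last }m\text{ inputs}\}.$$

Average the maximum and minimum of $Y$ over all older inputs. The result is a continuous task of depth $m$ within $\mathrm{osc}_m(Y)$ of $Y$. Theorem 1 therefore gives

$$\mathcal E\le\mathrm{osc}_{2n+1}(Y)+\varepsilon . \tag{16}$$

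On the stated class, $\mathrm{osc}_{2n+1}\le\rho_{2n+1}$. The averaged tasks are bounded and equicontinuous, so a finite net of them gives one protocol. The class contains $\rho_{2n+1}u_{i-2n-1}$, and Theorem 2 supplies the matching lower bound. ∎

Since $\mathrm{osc}_m(Y)\to0$ for every task, Eq. (16) shows that metabeams are universal for fading memory as $n$ grows. For the unit ball of $C^s([-1,1]^m)$, the classical estimate $d_R\asymp R^{-s/m}$ [21] gives the optimal rate $\mathcal E_R\asymp R^{-s/m}$.

For $n=1$, the model of Ref. [4] is universal for exactly three consecutive inputs. Four samples compute both static benchmarks of that work, on any bounded interval, to any accuracy.

### 3.6 NARMA Benchmarks

**Corollary 4.**

*(a) For arbitrary inputs and $N\in\{2,5,10\}$, the metabeam attains*

$$\mathcal E\le0.15\,(0.85)^{2n+1-N}+\varepsilon$$

*with three samples, for every $\varepsilon>0$.*

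*(b) For the three-tone input, four modes and five samples compute all three NARMA tasks at once with arbitrarily small error.*

*(c) For arbitrary inputs, every reservoir in Theorem 2 has $\mathcal E\ge0.06$ on NARMA-5 if $n=1$, and on NARMA-10 if $n\le4$.*

*Proof.* (a) Direct substitution shows that Eq. (5) preserves $[0,0.3]$. Let $e_i$ be the absolute difference between two such solutions. When their input terms agree,

$$e_i\le0.52e_{i-1}+0.12e_{i-2}\quad(N=2),\qquad e_i\le0.45e_{i-1}+0.015\sum_{p=1}^{10}e_{i-p}\quad(N=5,10).$$

Substituting $e_i=(0.85)^i$ makes the right sides less than $0.78e_i$ and $0.94e_i$, respectively. By induction, the difference after $p$ steps with equal input terms is at most $0.3(0.85)^p$.

The recursion thus defines a task. Agreement of the last $m$ inputs gives at least $m-N$ such steps, so $\mathrm{osc}_m\le0.15(0.85)^{m-N}$. Now apply Eq. (16).

(b) A product of three sinusoids is a sum of four. Its equally spaced samples obey a linear recurrence of order eight that can be run backwards. The last eight inputs therefore determine the whole history continuously.

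On the compact closure of these histories, each NARMA output is a continuous function of eight inputs. Extend the three functions to the cube by Tietze's theorem. Then apply Theorem 1 with $n=4$ and $R=3$.

(c) In both cases $2n\le N-2$. The argument of Theorem 2 gives two opposite blocks of $N-1$ inputs that lead to the same state. They contain an entry $u_p=\pm1$.

The input $u_{p+N-1}$ arrives after the states have merged. Change it from $-1$ to $1$, keeping all other later inputs zero. By Eq. (5), $Y_{p+N}$ changes by $0.12$ in one history and by $-0.12$ in the other. The reservoir output changes by the same amount in both. Hence $4\mathcal E\ge0.24$. ∎

Part (b) replaces the reported errors of 4.0%, 2.7% and 7.7% by any positive tolerance. Part (c) shows that the same four modes cannot do this for arbitrary inputs. The error $0.06$ is at least one fifth of the target range, so success on the three-tone input says little about worst-case memory.

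## 4. CONCLUSION

Within the reduced-order model, scale contact and a linear readout suffice for universal computation. An $n$-mode metabeam can approximate every continuous function of its last $2n+1$ inputs, which is the greatest depth available to any continuous reservoir of the same dimension. Up to three samples, it also uses its measurements as efficiently as any reservoir with a linear readout. The drive changes with the desired accuracy, while the structure remains fixed.

These results have definite limits. They concern the modal equations with a sharp contact onset, and do not cover the full beam equation or a smoothed onset. The ESP is proved on a fixed ball about rest. The constructed intervals are long and the useful signals are small: the gain bound is polynomial only at small damping, and its exponent has not been optimized. The lower bounds concern worst-case error, and the Lorenz-63 task of Ref. [4] is not treated. No simulation or experiment is reported, and finding short, noise-tolerant drives at laboratory damping remains open.
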